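\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[A short proof of a diameter bound]{A short proof of a diameter bound for finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple group of Lie type of rank $r$ over $\F_q$. Halasi, Mar\'oti, Pyber and Qiao, building on work of Biswas and Yang, proved that every connected Cayley graph of $G$ has diameter less than $q^{O(r(\log r)^2)}$. We give a short, self-contained proof of this theorem. It keeps their strategy of degree reduction, but treats all classical groups by a single argument and uses only textbook results. In particular, it needs neither the Liebeck--Shalev theorem on products of conjugacy classes nor the product theorem for groups of bounded rank.
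\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a generating set of a finite group $G$. The \emph{length} $\ell(g)$ of an element $g$ is its distance from the identity in the corresponding Cayley graph, that is, the least number of factors from $S\cup S^{-1}$ with product $g$. We write $\diam(G)$ for the largest length that occurs as both $S$ and $g$ vary. All logarithms are to the base $2$.

Babai's conjecture \cite{BS92} predicts that $\diam(G)$ is polynomial in $\log|G|$ when $G$ is a non-abelian finite simple group. Helfgott \cite{H} proved it for $\mathrm{PSL}(2,p)$, and Pyber and Szab\'o \cite{PSz} and Breuillard, Green and Tao \cite{BGT} proved it for groups of Lie type of bounded rank. For groups of arbitrary rank $r$ over $\F_q$, Biswas and Yang \cite{BY} obtained the bound $q^{O(r(\log r+\log q)^3)}$. Halasi, Mar\'oti, Pyber and Qiao \cite{HMPQ} strengthened one of their lemmas and arrived at the following result, which is recorded in \cite{EMST} as the best general bound available for classical groups.

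\begin{theorem}[Halasi, Mar\'oti, Pyber, Qiao; 2019]\label{main}
Every finite simple group $G$ of Lie type of rank $r$ over $\F_q$ satisfies $\diam(G)<q^{O(r(\log r)^2)}$.
\end{theorem}

(For $r=1$ the exponent is to be read as $O(1)$.) It is also shown in \cite{HMPQ} that Theorem~\ref{main} implies a bound of the same shape for arbitrary finite linear groups. We do not revisit that application.

The purpose of this note is to give a simpler proof of Theorem~\ref{main}. We derive it from an explicit estimate.

\begin{theorem}\label{explicit}
Let $G$ be one of the classical groups $\SL(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$, $\Omega(V)$ on a finite vector space $V$ of dimension $n\ge 7$. Let $P$ be a finite set of primes whose product is at least $n^4$, and put $t=1+\sum_{p\in P}p$. Then
$$\diam(G)\le |V|^{20t+2}.$$
\end{theorem}

The outline of the proof is that of Biswas and Yang, who adapted a method of Babai and Seress for permutations \cite{BS87,BS88}. One takes commutators and powers alternately until one reaches a matrix with a small conjugacy class, and then one generates $G$ by this class. The use of eigenvalues of prime degree in the powering step is the idea of \cite{HMPQ}. Our contribution consists of three changes, which make most of the supporting machinery unnecessary.

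First, each commutator requires a subspace in a special position. In the presence of a form, this is arranged in Sections 6 and 7 of \cite{BY}, on which \cite{HMPQ} relies. We find the subspace for all classical groups at once by comparing two counts (Lemma~\ref{subspace}).

Second, we measure the distance of a matrix from the scalars rather than from the identity. The earlier proofs have to maintain the condition that no eigenvalue other than $1$ lies in the ground field, and for this \cite{HMPQ} uses Singer cycles and a further arithmetic argument. Here the condition disappears, and so does the separate initial step of the induction.

Third, the earlier proofs end with the theorem of Liebeck and Shalev \cite{LS} on products of conjugacy classes. We replace it by the rearrangement argument behind Dietzmann's lemma (Fact~\ref{lengths}(3)).

No result on diameters or growth is quoted in the proof. Besides the standard description of the groups of Lie type, we use Witt's lemma, Chebyshev's estimate for primes, and Warning's lower bound for the number of zeros of polynomials. Each is stated where it is needed.

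\section{Proof of Theorems \ref{main} and \ref{explicit}}

\subsection{A uniform degree reduction lemma}\label{setup}

We begin with notation that covers the four families together. Let $V$ have dimension $n\ge7$ over a finite field $F$. Equip $V$ with a pair $(\beta,Q)$ of one of the following kinds.
\begin{itemize}
\item Linear: $\beta=0$ and $Q=0$.
\item Symplectic: $\beta$ is a non-degenerate alternating form and $Q=0$.
\item Unitary: $\beta$ is a non-degenerate Hermitian form and $Q(v)=\beta(v,v)$.
\item Orthogonal: $Q$ is a quadratic form with non-degenerate polar form $\beta$.
\end{itemize}
As usual, orthogonal groups of odd dimension in characteristic $2$ are regarded as symplectic groups. In every case $Q(v)=0$ implies $\beta(v,v)=0$. A subspace is \emph{totally singular} if $\beta$ and $Q$ vanish on it.

Let $\Isom(V)$ be the subgroup of $\GL(V)$ preserving $\beta$ and $Q$, and let $G$ be its derived subgroup. These are the groups of Theorem~\ref{explicit}. The group $G$ is perfect, and it is non-abelian simple modulo scalars (see \cite[Chapter 2]{KL} or \cite{T}). Hence the conjugacy class of any non-scalar element generates $G$.

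Fix a generating set $S$ of $G$, and let $P$ and $t$ be as in Theorem~\ref{explicit}. Define the \emph{projective degree} of $A\in\GL(V)$ by
$$\pdeg(A)=\min_{\lambda\in F}\rank(A-\lambda I).$$
This familiar variant of the degree $\rank(A-I)$ vanishes precisely on scalar matrices. The following lemma will be proved in Section~\ref{proofhalving}.

\begin{lemma}\label{halving}
If $A\in G$ and $\pdeg(A)>5t$, then there is a non-scalar $A'\in G$ with
$$\pdeg(A')\le\tfrac12\pdeg(A)\qquad\text{and}\qquad \ell(A')\le 2|V|\bigl(\ell(A)+|V|^{2t}\bigr).$$
\end{lemma}

\subsection{From degree reduction to the diameter}

We need three elementary observations. The first two are also used in \cite{BY}. The third comes from the usual proof of Dietzmann's lemma \cite[14.5.7]{R}.

\begin{fact}\label{lengths}
Let $A\in G$.
\begin{enumerate}
\item If $G$ acts on a finite set $\Delta$ and $\delta\in\Delta$, then $A\delta=M\delta$ for some $M\in G$ with $\ell(M)<|\Delta|$.
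\item The order of $A$ is less than $|V|$.
\item If the conjugacy class $\mathcal C$ of $A$ generates $G$, then each element of $G$ is a product of at most $|V||\mathcal C|$ elements of $\mathcal C$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) A shortest path from $\delta$ to $A\delta$ in the Schreier graph visits no point twice.

(2) The powers of $A$ are non-zero elements of the algebra $F[A]$, which has dimension at most $n$ by the Cayley--Hamilton theorem.

(3) Let $m$ be the order of $A$. Write a given element as a product of as few members of $\mathcal C$ as possible, and suppose that some $C\in\mathcal C$ occurs at least $m$ times. The identity $DC=C(C^{-1}DC)$ moves $C$ one place to the left, keeping the number of factors fixed and all factors in $\mathcal C$. Move the first $m$ occurrences of $C$ to the front, one after another. There they cancel, contrary to minimality. So there are fewer than $m|\mathcal C|$ factors, and (2) applies.
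\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Start with any non-scalar $A_0\in S$, and apply Lemma~\ref{halving} for as long as the projective degree exceeds $5t$. Since $|V|\ge4$, induction shows that the resulting elements $A_0,A_1,\dots$ satisfy
$$1\le\pdeg(A_j)\le n/2^j\qquad\text{and}\qquad\ell(A_j)\le|V|^{2t+2j}.$$
Thus there are at most $\log n$ steps. As $t>\sum_{p\in P}\log p\ge4\log n$, we end with a non-scalar $A\in G$ such that $\pdeg(A)\le5t$ and $\ell(A)\le|V|^{3t}$.

Let $\mathcal C$ be the conjugacy class of $A$, and choose $\lambda\in F$ with $\rank(A-\lambda I)\le5t$. For each $C\in\mathcal C$, the matrix $C-\lambda I$ is the product of an $n\times5t$ matrix and a $5t\times n$ matrix. Hence $|\mathcal C|\le|V|^{10t}$. By Fact~\ref{lengths}(1) for the conjugation action on $\mathcal C$, every member of $\mathcal C$ has length at most $\ell(A)+2|\mathcal C|\le|V|^{10t+1}$. By Fact~\ref{lengths}(3), every element of $G$ is a product of at most $|V|^{10t+1}$ of these members.
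\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A simple group of Lie type of rank $r\le8$ over $\F_q$ has order $q^{O(1)}$, and its diameter is less than its order. If $r>8$, the simple group is $G/Z(G)$ for a group $G$ as in Section~\ref{setup}, with $r\le n\le2r+2$ and $|F|\le q^2$. The full preimage of a generating set of $G/Z(G)$ generates $G$, so $\diam(G/Z(G))\le\diam(G)$.

By Chebyshev's estimate \cite[Theorem 414]{HW}, there is an absolute constant $0<c<1$ such that, for all $y\ge2$, the product of the primes up to $y$ is at least $2^{cy}$. We may therefore let $P$ be the set of primes up to $y=(4/c)\log n$. Then $t\le1+y^2=O((\log r)^2)$, and Theorem~\ref{explicit} gives the result.
\end{proof}

Since $|P|=O(y/\log y)$, a factor $\log\log r$ can be saved in the exponent for large $r$. This saving is already implicit in \cite[Section 2]{HMPQ}.

\subsection{Proof of Lemma~\ref{halving}}\label{proofhalving}

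We prepare two lemmas, one for the commutator and one for the power. The first rests on a classical theorem \cite{W} (see also \cite[Theorem 6.11]{LN}).

\begin{theorem}[Warning; 1935]\label{warning}
Consider finitely many polynomials in $N$ variables over a finite field $E$, with degrees summing to at most $D$. If they have a common zero in $E^N$, then they have at least $|E|^{N-D}$ common zeros in $E^N$.
\end{theorem}

We compare this lower bound with an upper bound of the kind used for the linear case in \cite[Lemma 5.3]{BY}.

\begin{lemma}\label{subspace}
If $A\in\Isom(V)$ and $\pdeg(A)>5t$, then $V$ has a subspace $W$ of dimension $t$ such that $W+AW$ is totally singular of dimension $2t$.
\end{lemma}

\begin{proof}
We build $W$ one vector at a time, starting from $W=0$. Suppose that $\dim W=k<t$ and that $X=W+AW$ is totally singular of dimension $2k$. It suffices to find $v$ such that $X_v=X+\langle v,Av\rangle$ is totally singular of dimension $2k+2$, for then $W$ can be replaced by $W+\langle v\rangle$.

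The space $L=(A^{-1}W+W+AW)^\perp$ has dimension at least $n-3k$. For $v\in L$, both $v$ and $Av$ are orthogonal to $X$, and $Q(Av)=Q(v)$. So $X_v$ is totally singular whenever
\begin{equation}\label{quadrics}
v\in L,\qquad Q(v)=0,\qquad\beta(v,Av)=0.
\end{equation}
Outside the unitary case, these are two homogeneous quadratic equations on $L$ over $F$, possibly trivial. In the unitary case they are three such equations over the subfield of order $|F|^{1/2}$. The zero vector is a solution, so in every case Theorem~\ref{warning} gives at least $|L|/|F|^4\ge|F|^{n-3k-4}$ solutions of \eqref{quadrics}.

On the other hand, if $\dim X_v<2k+2$, then either $v\in X$ or $(A-\lambda I)v\in X$ for some $\lambda\in F$. These conditions define $|F|+1$ subspaces. Since $\pdeg(A)\ge5t+1\ge5k+6$, each of them has dimension at most
$$2k+n-\pdeg(A)\le n-3k-6.$$
As $|F|+1<|F|^2$, their union has fewer than $|F|^{n-3k-4}$ elements. Some solution of \eqref{quadrics} therefore lies outside it.
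\end{proof}

For $\lambda$ algebraic over $F$, write $d(\lambda)=[F(\lambda):F]$. The next lemma is essentially the first assertion of \cite[Lemma 2.1]{HMPQ}. Its proof is a condensed form of their argument, in which the averaging over primes goes back to \cite{BS87}.

\begin{lemma}\label{power}
Suppose that for every $p\in P$ the matrix $K\in\GL(V)$ has an eigenvalue $\lambda$ with $d(\lambda)=p$. Then there is a positive integer $e$ with
$$0<\rank(K^e-I)\le\tfrac14\rank(K-I).$$
\end{lemma}

\begin{proof}
List the eigenvalues of $K$ other than $1$ as $\lambda_1,\dots,\lambda_s$, with algebraic multiplicity. Then $s\le\rank(K-I)$ and $d(\lambda_i)\le n$ for all $i$. For $p\in P$, let $s_p\ge1$ be the number of $i$ with $p\mid d(\lambda_i)$, and let $m$ be the least of the $s_p$. We have
$$n^{4m}\le\prod_{p\in P}p^{s_p}\le\prod_{i=1}^s d(\lambda_i)\le n^s,$$
so $m\le s/4$.

Fix $p$ with $s_p=m$. Let $u$ be the product of those $d(\lambda_i)$ which are not divisible by $p$, and put $e=|V|(|F|^u-1)$. Because $|V|$ is a power of the characteristic and exceeds $n$, the $|V|$-th power of each Jordan block of $K$ is scalar. Hence $K^e$ is diagonalizable over the algebraic closure of $F$. Moreover,
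$$\lambda_i^e=1\iff\lambda_i^{|F|^u-1}=1\iff d(\lambda_i)\mid u\iff p\nmid d(\lambda_i).$$
It follows that $\rank(K^e-I)=m$.
\end{proof}

The two lemmas are joined by the commutator construction of \cite[Section 5]{BY}.

\begin{proof}[Proof of Lemma~\ref{halving}]
Take $W$ from Lemma~\ref{subspace} and put $X=W\oplus AW$. By the definition of $t$, we may identify $W$ with $F\oplus\bigoplus_{p\in P}E_p$, where $E_p$ is the extension of $F$ of degree $p$. Let $T\in\SL(W)$ act on each $E_p$ as multiplication by some $\alpha_p\in E_p\setminus F$, and on the summand $F$ by the scalar that makes the determinant $1$. Each $\alpha_p$ is an eigenvalue of $T$, and $d(\alpha_p)=p$.

Witt's lemma \cite[Proposition 2.1.6]{KL} says that an isometry between subspaces of $V$ extends to an element of $\Isom(V)$; in the linear case this is clear. As $X$ is totally singular, its stabilizer in $\Isom(V)$ therefore induces $\GL(X)$ on $X$. The derived subgroup of this stabilizer lies in $G$ and induces $\SL(X)$. So some $M\in G$ acts as $T$ on $W$ and as the identity on $AW$. This requirement concerns only the images of $2t$ basis vectors. By Fact~\ref{lengths}(1) with $\Delta=V^{2t}$, we can choose $M$ with $\ell(M)<|V|^{2t}$.

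Let $K=MA^{-1}M^{-1}A$. For $w\in W$ we have $M^{-1}Aw=Aw$, and so $Kw=Tw$. Thus Lemma~\ref{power} applies to $K$; let $A'=K^e$ be the power it provides. Since $0<\rank(A'-I)<n$, the matrix $A'$ is not scalar.

Choose $\lambda\in F$ such that $N=A-\lambda I$ has rank $\pdeg(A)$. The identity
$$K-I=MA^{-1}(M^{-1}N-NM^{-1})$$
gives $\rank(K-I)\le2\pdeg(A)$, whence
$$\pdeg(A')\le\rank(A'-I)\le\tfrac14\rank(K-I)\le\tfrac12\pdeg(A).$$
Finally, we may reduce $e$ modulo the order of $K$. Fact~\ref{lengths}(2) then yields $\ell(A')\le|V|\,\ell(K)\le2|V|\bigl(\ell(A)+|V|^{2t}\bigr)$.
\end{proof}

\end{document}
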